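\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}
\title{Coherently prepared Y-shaped correlated emission laser beyond the linear approximation: Genuine multipartite entanglement to all orders in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The master equation of a coherently prepared $Y$-shaped correlated emission laser, and of its extension to any number of upper levels, is studied to all orders in the ratio of the coupling constant $g$ to the atomic decay rate $\gamma$. It is proved, without a Gaussian approximation, that the steady state is genuinely multipartite entangled at every injection rate, provided that all upper levels are populated and the population of the lower level exceeds an explicit bound. The bound tends to $1/2$ as $g/\gamma\to0$ and is less than one for every coupling strength. Under strong injection, the sum of the Einstein-Podolsky-Rosen variances can be brought down to about $\sqrt3\,g/\gamma$ times its separability limit. Moreover, leaving the lower level empty is shown never to produce genuine entanglement, contrary to an earlier suggestion. For inverted atoms, a separate fluctuation analysis at leading order in $g^2/\gamma^2$ gives bright genuinely entangled light up to five times the threshold when the inversion is small.
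\end{abstract}

\maketitle

\section{INTRODUCTION}

Entangled states of several optical modes are a basic resource of continuous variable (CV) quantum information processing \cite{rmp}. For three or more modes, two notions have to be distinguished \cite{vlf,teh}. A state is fully inseparable if it is entangled across every bipartition. It is genuinely multipartite entangled if it is not biseparable, that is, not a mixture of states each of which is separable across some bipartition. Following a conjecture in Ref. \cite{lesk}, the two notions have recently been proved to coincide for Gaussian states \cite{yang,shchukin}, and a connected set of entangled Gaussian two-mode marginals is now known to imply genuine entanglement \cite{shchukin}. Neither statement holds for general non-Gaussian states.

Correlated emission lasers have been widely studied as sources of entangled light. The entanglement of the two-mode cascade laser is well established in the linear theory, where the radiation is Gaussian \cite{xiong,tan,tesfa06,qars}, and driven four-level schemes have been proposed for three modes \cite{single,shi}. Tesfa \cite{tesfa} derived the linear master equation for injected $Y$-shaped atoms and argued from its cross terms that the light should be genuinely tripartite entangled, although no criterion was evaluated. Less is known when the atoms saturate. Nonlinear theories of the two-photon correlated emission laser were developed in Refs. \cite{lzb,lz}. Wang, Hu, and Shi \cite{wang} reported that its steady-state entanglement survives weak or moderate saturation and is lost in deep saturation. Tripartite entanglement according to the van Loock-Furusawa criterion has also been reported for a quantum-beat laser well above threshold \cite{beat}. A proof of genuine entanglement that starts from the full nonlinear master equation of the $Y$-shaped laser does not appear to be available.

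In this contribution, such a proof is given for any number of modes. The main result is condition (\ref{main}) on the initial preparation, which guarantees genuine entanglement of the steady state whatever the injection rate and the cavity damping. Conditions (\ref{alltimes}) and (\ref{weak}) cover, respectively, the whole transient regime and weak injection. These results involve no expansion in the coupling, no factorization of moments, and no linearization of fluctuations. The claim of Ref. \cite{tesfa} for atoms prepared in all three levels is recovered in the linear limit, whereas its suggestion concerning an empty lower level is shown to fail.

To this end, the problem is first reduced to the entanglement of two collective modes. A quadratic observable is then identified whose mean value the atoms leave unchanged in the linear theory. Its change due to saturation is calculated exactly and is bounded by a probability current, which in the steady state is limited by the cavity loss alone. This is why the injection rate drops out. The operation above threshold is treated separately by the usual linearization, with the details given in the Appendix.

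\section{Description of the Model}

The atom has a lower level $|0\rangle$, an intermediate level $|1\rangle$, and upper levels $|2\rangle,\dots,|K\rangle$, where $K\ge3$. The $Y$-shaped atom of Ref. \cite{tesfa} corresponds to $K=3$. The cavity mode $a_1$ is resonant with the transition $|1\rangle\leftrightarrow|0\rangle$, and the mode $a_j$ with $|j\rangle\leftrightarrow|1\rangle$. In the interaction picture and the rotating-wave approximation,
\begin{equation}\label{H}
H=ig\Big[\sum_{j=2}^K a_j|j\rangle\langle1|+a_1|1\rangle\langle0|\Big]+\text{H.c.}
\end{equation}
The atoms are injected at a rate $r>0$ in the state
\begin{equation}
|\psi\rangle=v|0\rangle+\sum_{j=2}^Kc_j|j\rangle ,\qquad u^2=\sum_{j=2}^Kc_j^2=1-v^2>0 .
\end{equation}
The amplitudes are taken to be nonnegative, since their phases can be absorbed into the levels and the modes. As in Ref. \cite{tesfa}, all levels decay out of the system at a rate $\gamma$, all modes are damped into vacuum reservoirs at a rate $\kappa>0$, and the cavity is initially empty. It is convenient to define
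\begin{equation}
s=g^2/\gamma^2,\qquad A=2rs,\qquad \eta=v^2-u^2 ,
\end{equation}
where $A$ is the linear gain coefficient.

As is customary for quantum-beat lasers \cite{beat}, combination modes are introduced,
\begin{equation}
a=a_1,\qquad b=\frac1u\sum_{j\ge2}c_ja_j,\qquad |+\rangle=\frac1u\sum_{j\ge2}c_j|j\rangle .
\end{equation}
The definition of $b$ is completed to a real orthogonal transformation by $K-2$ dark modes $d_l$. Applying the same transformation to the upper levels gives $\sum_ja_j|j\rangle=b|+\rangle+\sum_ld_l|-_l\rangle$ and leaves the damping unchanged. A photon of $d_l$ can be emitted only from $|-_l\rangle$, and this level can be reached only by absorbing such a photon. Since $|\psi\rangle=v|0\rangle+u|+\rangle$, the dark modes remain exactly in the vacuum. It is therefore enough to follow the modes $a$ and $b$ and the levels $|+\rangle$, $|1\rangle$, and $|0\rangle$. The notation
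\begin{equation}
n_a=a^\dagger a,\quad n_b=b^\dagger b,\quad N=n_a+n_b,\quad D=n_b-n_a,\quad T=ab,\quad X=T+T^\dagger
\end{equation}
is used throughout. Multipartite entanglement always refers to the physical modes $a_1,\dots,a_K$.

\section{Master equation}

Apart from the cavity damping, the model of Ref. \cite{tesfa} is defined by
\begin{equation}
\dot\rho_{AR}=r|\psi\rangle\langle\psi|\otimes\rho-i[H,\rho_{AR}]-\gamma\rho_{AR},\qquad \dot\rho=-i\,{\rm Tr}_A[H,\rho_{AR}],
\end{equation}
together with the good cavity approximation $\dot\rho_{AR}=0$. The additional expansion in $g$ made there can be avoided, as in the Scully-Lamb theory \cite{sl}. With $U=e^{-iH\tau}$, the adiabatic solution is
\begin{equation}
\rho_{AR}=r\int_0^\infty e^{-\gamma\tau}\,U\big(|\psi\rangle\langle\psi|\otimes\rho\big)U^\dagger\,d\tau .
\end{equation}

To find $U$, write $H=ig(B\langle1|-|1\rangle B^\dagger)$ with $B=b|+\rangle-a^\dagger|0\rangle$. Then
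\begin{equation}
B^\dagger B=N+1\equiv\Omega^2,\qquad B^\dagger|\psi\rangle=ub^\dagger-va\equiv L .
\end{equation}
Summing the exponential series gives $U|\psi\rangle=|\psi\rangle+BFL-|1\rangle SL$, where
\begin{equation}
F=\frac{\cos(g\tau\Omega)-1}{\Omega^2},\qquad S=\frac{\sin(g\tau\Omega)}{\Omega}.
\end{equation}
Let a bar denote the average over $\tau$ with weight $\gamma e^{-\gamma\tau}$. Including the damping, the master equation is
\begin{equation}\label{me}
\dot\rho=r\Big(\sum_{i=+,0,1}\overline{M_i\rho M_i^\dagger}-\rho\Big)+\frac\kappa2\sum_{c=a,b}\big(2c\rho c^\dagger-c^\dagger c\rho-\rho c^\dagger c\big),
\end{equation}
\begin{equation}\label{kraus}
M_+=u+bFL,\qquad M_0=v-a^\dagger FL,\qquad M_1=-SL .
\end{equation}
To first order in $s$, the atomic term reduces to $\frac A2(2L\rho L^\dagger-L^\dagger L\rho-\rho L^\dagger L)$, which is the equation obtained in Ref. \cite{tesfa}.

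An atom adds at most two photons. Hence, for every positive integer $m$,
\begin{equation}\label{mom}
\frac d{dt}\langle N^m\rangle\le r\langle(N+2)^m-N^m\rangle+\kappa\langle N[(N-1)^m-N^m]\rangle .
\end{equation}
The leading term on the right is $-m\kappa\langle N^m\rangle$, so all moments are bounded in time. The time averages of $\rho(t)$ therefore have stationary limit points with finite moments, and any one of them is called a steady state below. In particular, $\langle N\rangle\le2r/\kappa$.

The atoms contribute $r\langle\Delta O\rangle$ to the rate of change of $\langle O\rangle$, where $\Delta O=\sum_i\overline{M_i^\dagger OM_i}-O$. From $\overline{\cos(g\tau\omega)}=1/(1+s\omega^2)$, and with $z=s(N+1)$, one finds
\begin{equation}\label{wf}
\overline F=-\frac s{1+z},\qquad w\equiv\overline{S^2}=\frac{2s}{1+4z},\qquad f\equiv\overline{F^2}=\frac{3s}{1+z}\,w .
\end{equation}
Since $H$ conserves $n_a-|0\rangle\langle0|$ and $n_b+|+\rangle\langle+|$,
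\begin{align}
\Delta n_a&=\overline{M_0^\dagger M_0}-v^2=-v(a^\dagger\overline FL+\text{H.c.})+L^\dagger f(n_a+1)L,\label{dna}\\
\Delta n_b&=u^2-\overline{M_+^\dagger M_+}=-u(b\overline FL+\text{H.c.})-L^\dagger fn_bL .\label{dnb}
\end{align}
Moreover, $M_+$ and $M_0$ commute with $D$, whereas $L$ raises it by one. For a function $Q$ of $D$ it follows that
\begin{equation}\label{dQ}
\Delta Q(D)=L^\dagger w\,[Q(D)-Q(D-1)]\,L,\qquad\text{and in particular}\qquad\Delta D=L^\dagger wL .
\end{equation}
Finally, Eq. (\ref{kraus}) gives
\begin{equation}\label{dX}
\Delta X=(XL^\dagger\overline FL+\text{H.c.})+L^\dagger\big[\,\overline{F(b^\dagger Xb+aXa^\dagger)F}+\overline{SXS}\,\big]L,
\end{equation}
in which $XL^\dagger=L^\dagger X-ua^\dagger-vb$ and $b^\dagger Tb+aTa^\dagger=TN$.

Now consider the combination
\begin{equation}
W=u^2n_a+v^2n_b-uvX .
\end{equation}
The terms of Eqs. (\ref{dna}), (\ref{dnb}), and (\ref{dX}) that are not enclosed between $L^\dagger$ and $L$ cancel in $\Delta W$, which leaves
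\begin{equation}\label{dW}
\Delta W=L^\dagger ZL,\qquad Z=f\,[u^2(n_a+1)-v^2n_b]+uv\,(Th+hT^\dagger).
\end{equation}
Here $h=-\overline{(F_++F_-+NF_+F_-+S_+S_-)}$, and the subscripts indicate evaluation at $\Omega^2=N\pm1$. Only $N\ge2$ matters, since $T$ annihilates the other states. The average is carried out in the Appendix, with the result
\begin{equation}\label{h}
h=\frac{2s^3(5+2sN)}{(1+4sN+4s^2)\,[(1+sN)^2-s^2]} .
\end{equation}
The damping contributes $-\kappa\langle O\rangle$ for each of $O=n_a,n_b,X$, and hence also for $D$ and $W$.

\section{Demonstration of the multipartite entanglement}

The preparations that cannot work are identified first. If some $c_j$ vanishes, then $a_j$ is a dark mode and factors out in the vacuum. If $v=0$, each operator in Eq. (\ref{kraus}) maps a number state of $a$ and $b$ to a multiple of a number state, and so does a photon loss. The state then remains diagonal in $|n_a,n_b\rangle$ and is separable between $a_1$ and the other modes. Thus an empty lower level never yields genuine entanglement, however the upper levels are superposed. This rules out the second possibility suggested in Ref. \cite{tesfa}. \emph{From now on, $v$ and all the $c_j$ are assumed to be positive.}

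Genuine entanglement can then be reduced to a two-mode question. Suppose that the state is biseparable. It is a possibly continuous mixture of pure states $|\phi\rangle|\phi'\rangle$, each a product across some bipartition \cite{hsw}. Almost all of them have finite energy and no dark photons. Let $|\phi\rangle$ be the factor containing $a_1$, and let $a_k$ belong to the other factor. For every upper mode $a_j$ in $|\phi\rangle$, the operator $a_j/c_j-a_k/c_k$ is a combination of dark modes and so annihilates the product. Taking the scalar product with $|\phi'\rangle$ shows that $|\phi\rangle$ is an eigenvector of $a_j$. These modes therefore factor out in coherent states, and the pure state is a product of a state of $a_1$ and a state of the remaining modes. The converse being immediate, \emph{the $K$ modes are genuinely entangled if and only if $a$ and $b$ are entangled}. This argument adapts the known property that only coherent states leave a beam splitter with one empty port in a product state \cite{aflp}. Splitting one half of an Einstein-Podolsky-Rosen (EPR) state was considered in Ref. \cite{vlf}.

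There is also a measurable inequality that does not presuppose empty dark modes. For the same mode $a_k$, one has $ua_k/c_k=b+t_kd$, where $d$ is a normalized dark mode and $t_k=(u^2/c_k^2-1)^{1/2}$. In the product state, $\langle ab\rangle=\langle a\rangle\langle b+t_kd\rangle-t_k\langle ad\rangle$. With $n_d$ the total number of dark photons, the Cauchy-Schwarz inequality gives
\begin{equation}\label{wit}
|\langle ab\rangle|\le\sqrt{\langle n_a\rangle\langle n_b\rangle}+\max_kt_k\,\sqrt{\langle n_d\rangle}\Big(\sqrt{\langle n_a\rangle}+\sqrt{\langle n_a\rangle+1}\Big).
\end{equation}
The right side is concave in the state, so Eq. (\ref{wit}) holds for every biseparable state. In the laser $\langle n_d\rangle=0$, and it becomes the Hillery-Zubairy inequality \cite{hz}. It is therefore enough to prove that
\begin{equation}\label{goal}
\langle X\rangle>2\sqrt{\langle n_a\rangle\langle n_b\rangle}.
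\end{equation}

In the linear theory this is straightforward. There $\overline F=-s$ and $f=h=0$, so that $\langle W\rangle=0$ at all times. For $P=v^2n_b-u^2n_a$, Eqs. (\ref{dna}) and (\ref{dnb}) give $r\Delta P=Au^2v^2+\frac A2(W-\eta P)$. Consequently $\langle X\rangle\ge0$ and
\begin{equation}\label{lin}
\frac{\langle X\rangle^2}4-\langle n_a\rangle\langle n_b\rangle=\frac{\langle P\rangle^2}{4u^2v^2},\qquad
\langle P\rangle=Au^2v^2\int_0^te^{-(\kappa+A\eta/2)t'}dt'>0 .
\end{equation}
The linear model of Ref. \cite{tesfa} is thus genuinely entangled at every $t>0$ precisely when no amplitude vanishes. This much could also be obtained by combining the known two-mode moments \cite{tesfa06,qars} with the Gaussian theorem of Refs. \cite{yang,shchukin}.

To go beyond the linear theory, the operator $Z$ has to be bounded. Let $f_\pm$ be the value of $f$ at $z=s(N\pm1)$. For $N\ge2$,
\begin{equation}
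\frac{h^2}{f_+f_-}=\frac{s^2}9\,\frac{(5+2sN)^2}{(1+sN)^2-s^2}\,\frac{(1+4sN)^2-16s^2}{(1+4sN+4s^2)^2}\le\frac{25s^2}9 ,
\end{equation}
because the last fraction is less than one, $(1+sN)^2-s^2\ge(1+sN/2)^2$, and $5+2sN\le5(1+sN/2)$. The only nonzero matrix elements of $Th$ therefore satisfy
\begin{equation}
0<\langle n_a,n_b|Th|n_a+1,n_b+1\rangle\le\frac{5s}3\sqrt{(n_a+1)f_-}\,\sqrt{(n_b+1)f_+}.
\end{equation}
Applying $2|\xi\xi'|\le\mu|\xi|^2+|\xi'|^2/\mu$ to each pair of coupled amplitudes yields, for every $\mu>0$, the operator inequality
\begin{equation}\label{op}
\pm(Th+hT^\dagger)\le\frac{5s}3\,f\Big[\mu(n_a+1)+\frac{n_b}\mu\Big].
\end{equation}

Suppose now that the atoms are prepared such that
\begin{equation}\label{main}
v>u,\qquad (v-u)^2\ge\Lambda\equiv su\,(3u+5sv).
\end{equation}
Then $\eta^2=(v-u)^2(v+u)^2\ge20s^2u^2v^2$, and hence $v^2-\frac53suv\ge u^2+\frac53suv=\Lambda/3s$. Using Eq. (\ref{op}) with $\mu=1$, together with $f\le3sw$, one obtains
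\begin{equation}\label{Zb}
Z\le\frac\Lambda{3s}\,f\,(n_a+1-n_b)\le\Lambda\,w\,(1-D)_+ ,
\end{equation}
where $(\cdot)_+$ denotes the positive part. This bound vanishes wherever the mode $b$ holds more photons than the mode $a$.

The weight of the remaining states is controlled by the function $Q(D)=D(D-1)/2$ for $D\le0$ and $Q(D)=0$ for $D>0$. It satisfies $Q(D)-Q(D-1)=-(1-D)_+$, so Eq. (\ref{dQ}) gives $\Delta Q=-L^\dagger w(1-D)_+L$. The damping changes $Q$ at the rate
\begin{equation}
\kappa n_a[Q(D+1)-Q(D)]+\kappa n_b[Q(D-1)-Q(D)]=
\begin{cases}\kappa(n_b-D^2),&D\le0,\\0,&D>0,\end{cases}
\end{equation}
which never exceeds $\kappa n_a$. The stationarity of $\langle Q\rangle$ thus requires $r\langle L^\dagger w(1-D)_+L\rangle\le\kappa\langle n_a\rangle$. The stationarity of $\langle W\rangle$ requires $\kappa\langle W\rangle=r\langle L^\dagger ZL\rangle$. In view of Eq. (\ref{Zb}),
\begin{equation}
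\langle W\rangle\le\Lambda\langle n_a\rangle ,
\end{equation}
in which neither $r$ nor $\kappa$ appears. Since $W=uv(N-X)+(v-u)^2n_a+v(v-u)D$, this is the same as
\begin{equation}\label{key}
uv\langle X-N\rangle\ge[(v-u)^2-\Lambda]\langle n_a\rangle+v(v-u)\langle D\rangle .
\end{equation}

It remains to note that $\kappa\langle D\rangle=r\langle L^\dagger wL\rangle$ is strictly positive. Otherwise $L\rho=0$, and by Eq. (\ref{kraus}) the atoms would leave $\rho$ unchanged. The steady state would then be the vacuum, which is impossible because $L|0,0\rangle=u|0,1\rangle\ne0$. Hence $\langle X\rangle>\langle N\rangle$, which implies Eq. (\ref{goal}). This proves the main result: \emph{under condition (\ref{main}), the steady state of the nonlinear master equation (\ref{me}) is genuinely $K$-partite entangled for every $r$ and $\kappa$.}

For instance, a lower level population $v^2\ge0.58$ is sufficient when $g=0.1\gamma$, and $v^2\ge0.509$ when $g=0.01\gamma$. The number of modes and the way in which the rest of the population is shared play no role. For small $s$, the condition reads $\eta\ge\sqrt3\,g/\gamma+O(s)$. It thus approaches the whole range of noninverted preparations.

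The entanglement obtained in this way can be strong. If the inequality (\ref{main}) is strict, Eq. (\ref{key}) bounds $\langle n_a\rangle$ and $\langle D\rangle$ independently of $r$, because $N+1-X=(a-b^\dagger)^\dagger(a-b^\dagger)\ge0$. The steady states then have limit points as $r/\kappa\to\infty$. Every such limit obeys $L\rho=0$, since the bounded operator $L^\dagger wL$ has mean value $\kappa\langle D\rangle/r\to0$. The atoms thus act as an engineered reservoir of the kind proposed in Ref. \cite{pielawa}. With quadratures defined by $a=(x_a+ip_a)/\sqrt2$, and likewise for $b$, the limiting state has
\begin{equation}\label{epr}
\big\langle(vx_a-ux_b)^2+(vp_a+up_b)^2\big\rangle=2\langle L^\dagger L\rangle+\eta=\eta ,
\end{equation}
whereas separable states give at least one \cite{duan}. Furthermore, $\eta a=uJ^\dagger-vL$, where $J=vb-ua^\dagger$ and $[J,J^\dagger]=\eta$, so that $\langle n_a\rangle\ge u^2/\eta$. For weak coupling, a variance of order $g/\gamma$ and a photon number at least of order $\gamma/g$ are hence attainable together, with saturation fully included.

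A more restrictive preparation guarantees the entanglement throughout the evolution. Choosing $\mu=5su/3v$ in Eq. (\ref{op}) removes $n_b$ from the bound on $Z$ and gives
\begin{equation}
Z\le u^2\Big(1+\frac{25s^2}9\Big)f\,(n_a+1)\le u^2\Big(3+\frac{25s^2}3\Big)\frac{z}{1+z}\,w .
\end{equation}
If
\begin{equation}\label{alltimes}
v^2\ge\Big(4+\frac{25s^2}3\Big)u^2 ,
\end{equation}
then $Z-\eta w\le-\eta w/(1+z)$. For $E=W-\eta D=v^2n_a+u^2n_b-uvX$, it follows that
\begin{equation}
\frac d{dt}\langle E\rangle\le-\kappa\langle E\rangle-r\eta\Big\langle L^\dagger\frac w{1+z}L\Big\rangle .
\end{equation}
The last mean value is never negative, and it is positive both at $t=0$ and in the steady state. As $\langle E\rangle$ starts from zero, it is negative afterwards, which again implies Eq. (\ref{goal}). Hence, \emph{under condition (\ref{alltimes}), the radiation is genuinely entangled at every $t>0$ and in the steady state, for every $r$ and $\kappa$}. For strong coupling this is the wider of the two conditions. At $g=\gamma$ it requires $v^2\ge37/40$.

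For weak injection, inverted atoms can be included as well. The operators $\Delta n_a$ and $\Delta n_b$ are bounded, being changes of atomic populations. So is $\Delta W$, since Eq. (\ref{op}) bounds $\pm Z$ by a multiple of $w$, and $L^\dagger wL\le1$. As $r/\kappa\to0$, the steady state tends to the vacuum by Eq. (\ref{mom}), so these three operators may be evaluated there. With $f$ and $w$ taken at $z=2s$, stationarity gives
\begin{equation}
\frac\kappa r\langle n_a\rangle\to u^2f,\qquad\frac\kappa r\langle n_b\rangle\to u^2(f+w),\qquad\frac\kappa r\langle X\rangle\to uv(2f+w).
\end{equation}
Substitution into Eq. (\ref{goal}) shows that \emph{the steady state is genuinely entangled for all sufficiently small $r/\kappa$ whenever}
\begin{equation}\label{weak}
\frac{v^2}{u^2}>\frac{12s(1+5s)}{(1+8s)^2}.
\end{equation}
The right side is less than one for every $s$ and vanishes as $s\to0$.

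In each of these cases, the genuine entanglement survives arbitrary pure losses with transmissions $\mathcal T_j>0$. The attenuated state again has empty dark modes, now with $c_j$ replaced by $\sqrt{\mathcal T_j}\,c_j$, and the two sides of Eq. (\ref{goal}) are multiplied by the same factor.

\section{Operation above threshold}

When $\eta<0$ and $A|\eta|>\kappa$, the linear theory has no steady state, and saturation fixes the photon number at a value of order $1/s$. This regime is treated by linearizing Eq. (\ref{me}) about its stable operating point, to leading order as $s\to0$ at fixed $A/\kappa$. Unlike those of Sec. IV, the results of this section rest on that standard approximation. The saturation parameter $z=s\langle N\rangle$ is retained to all orders.

The difference of the phases of $a$ and $b$ diffuses freely, so a criterion that does not depend on it is required. Following Refs. \cite{ab,nha}, the uncertainty relation for $(a^\dagger b-ab^\dagger)/2i$ and $D-\lambda N$, whose commutator is $i(a^\dagger b+ab^\dagger)$, is applied to the partially transposed state. For every real $\lambda$, a separable state of $a$ and $b$ then obeys
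\begin{equation}\label{su}
\Big[\Big\langle\Big(\frac{T-T^\dagger}{2i}\Big)^2\Big\rangle-\frac14\Big]{\rm Var}(D-\lambda N)\ge\frac{\langle X\rangle^2}4 .
\end{equation}
Let $\Pi$ be the ratio of the left side to the right side, minimized over $\lambda$. By the equivalence proved in Sec. IV, $\Pi<1$ implies genuine $K$-partite entanglement.

The general expression for $\Pi$ is Eq. (\ref{Pi}) of the Appendix. Just above threshold it becomes
\begin{equation}\label{near}
\Pi=1-2z\,(1-7|\eta|)+O(z^2).
\end{equation}
The criterion is met there if $|\eta|<1/7$, that is, if the total population of the upper levels lies between $1/2$ and $4/7$. In the limit of small inversion at fixed $z$,
\begin{equation}\label{small}
\Pi=\frac{(1+4z)^2}{1+10z+15z^2},\qquad\frac{A|\eta|}\kappa=\frac{(1+z)(1+7z)}{1+4z}.
\end{equation}
Here $\Pi<1$ for $0<z<2$, which corresponds to pumping between one and five times the threshold and to photon numbers up to $2\gamma^2/g^2$. The minimum $\Pi=9/10$ occurs at $z=1/5$, or $1.6$ times the threshold. At any fixed inversion, $\Pi$ grows without bound as $z\to\infty$. This agrees qualitatively with the two-mode findings of Ref. \cite{wang}, although $\Pi\ge1$ does not by itself prove separability.

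\section{Conclusion}

The coherently prepared $Y$-shaped laser, and its extension to any number of upper levels, has been shown to generate genuine multipartite entanglement to all orders in the coupling. Under condition (\ref{main}), this holds in the steady state for every injection rate and cavity damping, and it can be verified from second moments by means of Eq. (\ref{wit}). Populating the lower level and every upper level is necessary. In the linear theory it is also sufficient.

The exact results concern the good cavity master equation with equal couplings, equal decay rates, and vacuum reservoirs. The conditions found are sufficient ones, and the exact boundary of the entangled region at finite $g/\gamma$ remains open. The linearized analysis indicates that this region extends above threshold when the inversion is small.

\section*{APPENDIX}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

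To obtain Eq. (\ref{h}), put $C_\pm=\cos(g\tau\sqrt{N\pm1})$. From the definition of $F_\pm$,
\begin{equation}
-(N^2-1)h=N\,\overline{C_+C_-}-N+\overline{C_-}-\overline{C_+}+(N^2-1)\,\overline{S_+S_-}.
\end{equation}
With $R=1+4sN+4s^2$ and $R'=(1+sN)^2-s^2$, the averages are $\overline{C_+C_-}=(1+2sN)/R$, $\overline{S_+S_-}=2s/R$, and $\overline{C_-}-\overline{C_+}=2s/R'$. The right side thus equals
\begin{equation}
\frac{2s}{R'}-\frac{2s(1+2sN)}R=-\frac{2s^3(N^2-1)(5+2sN)}{RR'},
\end{equation}
as claimed.

For the operation above threshold, the field amplitudes are written as $\alpha=\sqrt N\sin\chi\,e^{i\varphi_a}$ and $\beta=\sqrt N\cos\chi\,e^{i\varphi_b}$, with $\varphi=\varphi_a+\varphi_b$. Let $u=\cos\vartheta$, $v=\sin\vartheta$, and
\begin{gather}
x=\cos2\chi,\qquad y=\sin2\chi,\qquad\ell=\cos(\vartheta+\chi),\qquad k=\sin(\vartheta+\chi),\notag\\
p=\frac z{1+z},\qquad\epsilon=\frac{1+z}{1+4z},\qquad\sigma=1-\epsilon=3\epsilon p .
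\end{gather}
For $\Theta=g\tau\sqrt N$ and $\xi=1-\cos\Theta$, the required averages are
\begin{equation}\label{av}
\overline\xi=p,\quad\overline{\xi^2}=2\sigma p,\quad\overline{\sin^2\Theta}=2\epsilon p,\quad\overline{\Theta^2}=2z,\quad\overline{\Theta\sin\Theta}=\frac{2z}{(1+z)^2}.
\end{equation}
With $L=u\beta^*-v\alpha$, the classical limit of Eq. (\ref{me}) is
\begin{equation}
\dot\alpha=-\frac\kappa2\alpha+\frac{rp}N\Big(vL+\frac{\sigma|L|^2}N\alpha\Big),\qquad
\dot\beta=-\frac\kappa2\beta+\frac{rp}N\Big(uL^*-\frac{\sigma|L|^2}N\beta\Big).
\end{equation}
It follows that $\dot\varphi=-(2rpuvx/Ny)\sin\varphi$. Since $x=D/N$ is positive at an operating point, the sum phase locks at $\varphi=0$, where
\begin{equation}\label{mf}
\dot\chi=\frac{rp\ell}N(kx-\epsilon\ell y),\qquad\dot N=-\kappa N+2rp\ell(\epsilon\ell x+ky).
\end{equation}
The operating point satisfies $kx=\epsilon\ell y$ and $2rp\epsilon\ell^2=\kappa Nx$. Hence $\ell^2=x^2/(x^2+\epsilon^2y^2)$, and
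\begin{equation}\label{fp}
|\eta|=\frac{x(1-\sigma^2y^2)}{x^2+\epsilon^2y^2},\qquad\frac{A|\eta|}\kappa=(1+4z)(1-\sigma^2y^2),\qquad2uv=\frac{\epsilon yG}{x^2+\epsilon^2y^2},
\end{equation}
where $G=(2-1/\epsilon)x^2+\epsilon y^2$. The first two relations connect $x$ and $z$ with the laser parameters, and the third shows that $G>0$.

The fluctuations are described by $\zeta_1=2\sqrt N\,\delta\chi$, $\zeta_2=\delta N/\sqrt N$, and $\zeta_3=y\sqrt N\,\varphi$, each of which has unit variance in a coherent state. The variable $\zeta_3$ relaxes at the rate $\kappa G/2$. Differentiating Eq. (\ref{mf}) gives the drift $-\kappa\mathcal M$ of the other two, with
\begin{equation}
\mathcal M=\begin{pmatrix}\frac12G+\sigma y^2&-pxy(4\epsilon-1)\\[3pt]\frac12xy(2\epsilon-1/\epsilon)+\epsilon y^3/2x&p(4\epsilon x^2+y^2)\end{pmatrix}.
\end{equation}
Both ${\rm tr}\,\mathcal M$ and $\det\mathcal M=p(2\epsilon G+\sigma y^2)$ are positive, so the operating point is stable.

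The atoms contribute $r\,{\rm Re}\,\overline{\langle\nu_O|\nu_{O'}\rangle}$ to the diffusion coefficient of two field observables, where $|\nu_O\rangle=[O,U]|\psi\rangle$. This follows by inserting $U^\dagger OU=O+U^\dagger[O,U]$ into their product. To leading order, $U$ is evaluated with the classical amplitudes, which may be taken real. It rotates $|e\rangle=\cos\chi|+\rangle-\sin\chi|0\rangle$ towards $-|1\rangle$ by the angle $\Theta$ and leaves $|e'\rangle=\sin\chi|+\rangle+\cos\chi|0\rangle$ unchanged, while $|\psi\rangle=\ell|e\rangle+k|e'\rangle$. The conservation laws replace $[N,U]$ by $[\,|0\rangle\langle0|-|+\rangle\langle+|,U]$ and $[D,U]$ by $[\,|1\rangle\langle1|,U]$. The commutator with $\varphi$ acts as $i(\partial_{n_a}+\partial_{n_b})$, up to an immaterial sign. Using $\cos2\chi=D/N$, one finds
\begin{align}
|\nu_N\rangle&=y\xi\,(\ell|e'\rangle-k|e\rangle)-(x\ell+yk)\sin\Theta\,|1\rangle,\notag\\
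2N|\nu_\chi\rangle&=x\xi\,(\ell|e'\rangle-k|e\rangle)+(y\ell-xk)\sin\Theta\,|1\rangle,\\
-iN|\nu_\varphi\rangle&=\frac xy\,\big(k\xi|e\rangle+\ell\xi|e'\rangle+k\sin\Theta|1\rangle\big)-\ell\Theta\,\big(\sin\Theta|e\rangle+\cos\Theta|1\rangle\big).\notag
\end{align}
The vector $|\nu_\varphi\rangle$ is imaginary and the other two are real, so the phase noise is uncorrelated with the rest. The damping adds $\kappa$ times the unit matrix. With Eq. (\ref{av}) and the operating point relations, the diffusion matrix $\kappa\mathcal F$ of the $\zeta_i$ has the entries
\begin{gather}
\mathcal F_{11}=1+\sigma x\Big(\frac{x^2}\epsilon+y^2\Big),\qquad\mathcal F_{12}=\frac{\sigma^2x^2y}\epsilon,\qquad
\mathcal F_{22}=1+x^3+xy^2\Big(2\epsilon+\frac\sigma\epsilon\Big)+\frac{\epsilon y^4}x,\notag\\
\mathcal F_{33}=1+\frac{\sigma x^3}\epsilon+xy^2\Big(\epsilon+1+4z-\frac2{1+z}\Big).
\end{gather}

In the steady state, $\langle\zeta_3^2\rangle=\mathcal F_{33}/G$. The covariance matrix $\Sigma$ of $\zeta_1$ and $\zeta_2$ solves $\mathcal M\Sigma+\Sigma\mathcal M^T=(\mathcal F_{ij})_{i,j\le2}$. To leading order, the ratio of the two sides of Eq. (\ref{su}) is $\langle\varphi^2\rangle{\rm Var}(D-\lambda N)$. Since $\delta D=\sqrt N(x\zeta_2-y\zeta_1)$, its minimum over $\lambda$ is $\langle\zeta_3^2\rangle\det\Sigma/\Sigma_{22}$. Solving the three linear equations for $\Sigma$ gives
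\begin{equation}\label{Pi}
\Pi=\frac{\mathcal F_{33}}{2G\,{\rm tr}\mathcal M}\;
\frac{({\rm tr}\mathcal M)^2(\mathcal F_{11}\mathcal F_{22}-\mathcal F_{12}^2)+\big[(\mathcal M_{11}-\mathcal M_{22})\mathcal F_{12}+\mathcal M_{12}\mathcal F_{22}-\mathcal M_{21}\mathcal F_{11}\big]^2}
{(\det\mathcal M+\mathcal M_{11}^2)\mathcal F_{22}-2\mathcal M_{11}\mathcal M_{21}\mathcal F_{12}+\mathcal M_{21}^2\mathcal F_{11}} .
\end{equation}

Near threshold, $\sigma\simeq3z$ and $x\simeq|\eta|$. To first order in $\sigma$, one has $\mathcal F_{33}/G=1+\sigma(1+x)$ and $2\,{\rm tr}\mathcal M=1+5\sigma/3$, and the second fraction in Eq. (\ref{Pi}) equals $1+11x\sigma/3$. These combine to give Eq. (\ref{near}). For $x\to0$ at fixed $z$, the terms containing $\mathcal M_{21}^2\propto x^{-2}$ dominate, and the second fraction tends to one. At the same time $\mathcal F_{33}\to1$, $G\to\epsilon$, and $2\,{\rm tr}\mathcal M\to2-\epsilon+2p$. Thus $\Pi\to(1+2\sigma/3-\sigma^2)^{-1}$, which together with Eq. (\ref{fp}) gives Eq. (\ref{small}). Finally, for $z\to\infty$ at fixed $\eta$, the factor $\mathcal F_{33}$ grows linearly with $z$ while the other factors have finite positive limits, so that $\Pi$ diverges.

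\begin{thebibliography}{99}
\bibitem{rmp} S. L. Braunstein and P. van Loock, Rev. Mod. Phys. {\bf 77}, 513 (2005).
\bibitem{vlf} P. van Loock and A. Furusawa, Phys. Rev. A {\bf 67}, 052315 (2003).
\bibitem{teh} R. Y. Teh and M. D. Reid, Phys. Rev. A {\bf 90}, 062337 (2014).
\bibitem{lesk} O. Leskovjanov\'a, K. Baksov\'a, J. Provazn\'ik, L. Mi\v{s}ta, Jr., and N. Friis, arXiv:2605.28404.
\bibitem{yang} Y. Yang {\it et al.}, arXiv:2609.10984.
\bibitem{shchukin} E. Shchukin and P. van Loock, arXiv:2609.36336.
\bibitem{xiong} H. Xiong, M. O. Scully, and M. S. Zubairy, Phys. Rev. Lett. {\bf 94}, 023601 (2005).
\bibitem{tan} H.-T. Tan, S.-Y. Zhu, and M. S. Zubairy, Phys. Rev. A {\bf 72}, 022305 (2005).
\bibitem{tesfa06} S. Tesfa, Phys. Rev. A {\bf 74}, 043816 (2006).
\bibitem{qars} J. El Qars, arXiv:2501.06556.
\bibitem{single} {\it Generation of fully three-mode continuous-variable entanglement in a single-atom laser}, Eur. Phys. J. D {\bf 56}, 247 (2010).
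\bibitem{shi} Shi {\it et al.}, J. Phys. B {\bf 43}, 155506 (2010).
\bibitem{tesfa} S. Tesfa, arXiv:1105.2876.
\bibitem{lzb} N. Lu, F.-X. Zhao, and J. Bergou, Phys. Rev. A {\bf 39}, 5189 (1989).
\bibitem{lz} N. Lu and S.-Y. Zhu, Phys. Rev. A {\bf 40}, 5735 (1989).
\bibitem{wang} F. Wang, X.-M. Hu, and W.-X. Shi, Chin. Phys. Lett. {\bf 26}, 080303 (2009).
\bibitem{beat} Phys. Rev. A {\bf 80}, 023815 (2009), doi:10.1103/PhysRevA.80.023815.
\bibitem{sl} M. O. Scully and W. E. Lamb, Jr., Phys. Rev. {\bf 159}, 208 (1967).
\bibitem{hsw} A. S. Holevo, M. E. Shirokov, and R. F. Werner, arXiv:quant-ph/0504204.
\bibitem{aflp} Y. Aharonov, D. Falkoff, E. Lerner, and H. Pendleton, Ann. Phys. (N.Y.) {\bf 39}, 498 (1966).
\bibitem{hz} M. Hillery and M. S. Zubairy, Phys. Rev. Lett. {\bf 96}, 050503 (2006).
\bibitem{pielawa} S. Pielawa, G. Morigi, D. Vitali, and L. Davidovich, Phys. Rev. Lett. {\bf 98}, 240401 (2007).
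\bibitem{duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. {\bf 84}, 2722 (2000).
\bibitem{ab} G. S. Agarwal and A. Biswas, New J. Phys. {\bf 7}, 211 (2005).
\bibitem{nha} H. Nha and J. Kim, Phys. Rev. A {\bf 74}, 012317 (2006).
\end{thebibliography}

\end{document}
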